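\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\cS}{{\cal S}}
\begin{document}

\begin{center}
{\Large\bf Top quark pair production near threshold at N$^3$LO}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate all terms of relative order $\as^3\ln^n\beta$, $1\le n\le 6$, in the total cross sections for $q\bar q\to t\bar tX$ and $gg\to t\bar tX$ at small top quark velocity $\beta$. The double and single logarithms had so far been partly estimated. To obtain them we derive the two-loop $1/m$ potential of a color-octet pair, the dipole radiation of such a pair, and an interference between initial-state and dipole radiation that connects $S$-wave and $P$-wave production. The result involves no choice of threshold kinematics.
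\end{abstract}

\section{Introduction}

Measurements of the $t\bar t$ cross section are now precise enough to call for corrections beyond next-to-next-to-leading order (NNLO). No complete N$^3$LO calculation exists, so these corrections are estimated from the terms that are enhanced near threshold.

The same route was followed one order lower. Kidonakis and Vogt \cite{KV} showed that the NNLO soft-gluon corrections in single-particle-inclusive (1PI) and pair-invariant-mass (PIM) kinematics agree near threshold once the lowest logarithm is included, although part of its coefficient was then unknown. All NNLO terms that are singular as $\beta=\sqrt{1-4m^2/s}\to0$ were later found in Ref.~\cite{BCFMS}, the constant in Ref.~\cite{BCF}, and the full cross section in Ref.~\cite{CFM}.

At N$^3$LO the singular terms, relative to the Born cross section, are $\beta^{-2}$, $\beta^{-1}$ and $\beta^0$ times polynomials in $\ln\beta$. Approximations were given in Refs.~\cite{BFKS,NK,Mus}. The closest work to ours, and the most complete expansion we know of, is by Piclum and Schwinn \cite{PS}. The negative powers of $\beta$, which need only NNLO potentials, are treated there. So are the terms $\ln^n\beta$ with $n\ge3$. For $n=2,1$ they had to estimate the color-octet two-loop potential, the octet ultrasoft correction and the three-loop soft anomalous dimension, and they included a next-to-eikonal logarithm heuristically. At threshold the octet makes up all of the $q\bar q$ Born cross section and $5/7$ of the $gg$ one.

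Here we calculate the terms with $n=2,1$. The octet potential and the octet ultrasoft logarithms are new. So is an interference term, absent from the list of corrections in Ref.~\cite{PS}, which also affects the singlet. We do not need the three-loop anomalous dimension matrix with two massive legs, which is known only in part \cite{multi}. The result for one massive leg \cite{BLS,LS} is enough. As in Refs.~\cite{BCFMS,PS}, we work with the threshold expansion \cite{BS}, potential NRQCD \cite{pNRQCD} and soft--Coulomb factorization \cite{BFS}. We do not determine the N$^3$LO constant.

\section{Analytical results}

\subsection{The corrections through N$^3$LO}

We set $\mu_F=\mu_R=m$, the pole mass, and write $\as=\as(m)$, $a_s=\as/4\pi$ and $L=\ln\beta$. There are $n_f$ light flavors, $\beta_0=(11C_A-2n_f)/3$ and $a_1=(31C_A-10n_f)/9$. In each channel, for $\beta>0$,
\begin{equation}
\sigma=\sigma_0\,\beta\Big[1+\sum_{n\ge1}a_s^n\sum_{j\le0}\beta^j\sigma^{(n)}_j(L)+\dots\Big],
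\end{equation}
where the dots vanish as $\beta\to0$.

Let $C$ and $C_R$ be the Casimirs of an incoming parton and of the pair. Let $\cS=S(S+1)$, with $S$ the spin of the $S$-wave pair, and put $\delta_q=1$ for $q\bar q$ and $\delta_q=0$ for $gg$. We use the color factors
\begin{equation}
D=T_t\cdot T_{\bar t},\quad w=\frac{C_F-D}{2},\quad X=\big(f^{abc}T_t^bT_{\bar t}^c\big)^2,\quad Y=X+\frac{C_A^2D}{4}.
\end{equation}
Their values follow, with two Born ratios $\varpi$ and $\xi$ that are explained below.
\begin{center}
\begin{tabular}{c|cccccccccc}
&$m^2\sigma_0/\pi\as^2$&$C$&$C_R$&$\cS$&$D$&$w$&$X$&$Y$&$\varpi$&$\xi$\\\hline
$q\bar q$&$1/9$&$4/3$&3&2&$1/6$&$7/12$&$3/8$&$3/4$&0&0\\
$gg$, singlet&$1/96$&3&0&0&$-4/3$&$4/3$&3&0&$7/3$&$-6$\\
$gg$, octet&$5/192$&3&3&0&$1/6$&$7/12$&$3/8$&$3/4$&$44/15$&$-3$
\end{tabular}
\end{center}

The known NLO and NNLO terms are
\begin{gather}
\sigma^{(1)}_0=S_1+h_1,\qquad \sigma^{(2)}_0=S_2+h_1S_1+h_2+16\pi^2\gamma L,\label{low}\\
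\gamma=DC_A-2D^2+\tfrac23D^2\cS-\tfrac12D\delta_q .
\end{gather}
The soft-gluon polynomials $S_n(L)$ are given in Eq.~(\ref{Sn}). Equation~(\ref{low}) defines $h_1$ and $h_2$ in terms of the known threshold constants.

Our result at N$^3$LO is
\begin{align}
\sigma^{(3)}_0={}&S_3+h_1S_2+h_2S_1+16\pi^2\gamma L\big[S_1+h_1-8C(\pi^2-8)\big]-\frac{320}{3}\pi^4CD^2L\nonumber\\
&+64\pi^2\int^L dL\,\big(P_V+P_C+P_E+P_I\big)+\text{constant}.\label{main}
\end{align}
The Coulomb, dipole and interference terms are
\begin{align}
P_C={}&-\beta_0D^2\Big[\frac{\pi^2}{18}+\varpi\frac{\pi^2+3}{12}\Big]-\frac{2\pi^2}{9}C_AD^2,\label{PC}\\
P_E={}&\frac43\Big[(2wD^2+3C_AD^2+4X)\Big(\frac56-\ln2\beta^2\Big)+(2\zeta_2-6+4\ln2)wD^2\nonumber\\
&\quad+(2\zeta_2+2-6\ln2)C_AD^2+(9-16\ln2)X\Big],\label{PE}\\
P_I={}&\frac{2\xi}{3}\Big[\zeta_2(D^2+D_8^2)-\frac52D^2+\frac12DD_8+D_8^2+2D_8(2D-D_8)\ln2\Big],\label{PI}
\end{align}
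with $D_8=1/6$. The potential term $P_V$ is defined by expanding
\begin{equation}
2c(2m\beta/e)-\frac D2\,\alpha_V(2m\beta)\,v(2\sqrt e\,m\beta)=\as^2\gamma+\frac{\as^3}{\pi}P_V+O(\as^4).\label{PV}
\end{equation}
Here $\alpha_V(q)=\as(q)(1+a_sa_1)$ and, with $l=\ln(m^2/q^2)$,
\begin{align}
c(q)={}&\as^2(q)\Big(\frac{DC_A}{2}-D^2\Big)+\frac{\as^3}{\pi}\Big[\frac{89}{72}DC_A^2+\frac{17}{36}D^2C_A-\frac{49}{144}DC_An_f\nonumber\\
&-\frac{D^2n_f}{18}-\frac58a_1D^2+\frac{5-\pi^2}{2}Y-\frac43(X+C_AD^2)\,l\Big],\label{c}\\
v(q)={}&-\frac43D\cS\as(q)+\delta_q\as+\frac{\as^2}{\pi}v_a-\frac{\as^2}{\pi}D\Big[C_A\Big(2+\frac{22}{27}\cS+\frac{25-7\cS}{6}l\Big)\nonumber\\
&+C_F\Big(\frac43\cS-2\Big)+D\Big(2\cS-4+\frac73l\Big)-\frac{2}{15}-\frac{10}{27}n_f\cS\Big].\label{v}
\end{align}
The real parts $v_a$ of the one-loop annihilation coefficients \cite{PiSo} are, in the order of the table,
\begin{equation}
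\frac{109}{36}C_A-4C_F-\frac49+\frac{n_f}{6}\Big(2\ln2-\frac53\Big),\qquad-\frac83(1-\ln2),\qquad-\frac56(1-\ln2).
\end{equation}
The rest of this section derives Eq.~(\ref{main}).

\subsection{Contributing terms}

If we count $\as\sim\beta$, the terms in Eq.~(\ref{main}) are of third order. The hard region gives no logarithms of $\beta$. The soft and potential regions give the Hamiltonian of the pair; soft loops at the production vertex are scaleless. This leaves ultrasoft gluons, whose energy $k$ is of the order of the pair's kinetic energy $E$. At leading power they couple to its total color and factorize into a soft function \cite{BFS}.

Power corrections of relative order $\beta$ are odd under reversal of the separation $\mathbf r$ and drop out of the total cross section. Those of order $\beta^2$ must be compensated by two Coulomb exchanges. They therefore involve at most one ultrasoft gluon, and with that gluon only Born production amplitudes. The multipole expansion leaves four possibilities.
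\begin{enumerate}
\item Two dipole vertices $g_s\tau^a\mathbf r\cdot\mathbf E^a$, where $\tau=(T_t-T_{\bar t})/2$.
\item One dipole vertex, one eikonal vertex and one $P$-wave production amplitude.
\item One eikonal vertex and one magnetic or quadrupole vertex, between $S$ waves.
\item Recoil and next-to-eikonal terms that do not act on the relative motion.
\end{enumerate}
The third class vanishes. The magnetic field of the incoming lines is zero on the beam axis, by axial and reflection symmetry. The $S$-wave average of the quadrupole vertex is proportional to $\nabla\cdot\mathbf E$, which is zero for the exchanged transverse gluon.

\subsection{The color-octet potential}

For $S$ waves the Hamiltonian is
\begin{equation}
H=\frac{p^2}{m}-\frac{p^4}{4m^3}+V+V_{1/m}+\frac{\{p^2,V_p\}}{2m^2}+V_\delta .
\end{equation}
The Fourier transforms of $V$, $V_p$ and $V_\delta$ are $4\pi D\alpha_V/q^2$, $4\pi D\alpha_p/q^2$ and $\pi v/m^2$. For the singlet all terms are given in Eqs.~(15)--(18), (26) and (31) of Ref.~\cite{KPSS}, where we set $\mu=m$. In particular $\alpha_p=\alpha_V+2\as^2C_Al/3\pi$.

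At one loop the only ambiguity in passing to general color is whether $C_F^2$ stands for $D^2$ or for $-C_FD$ (see also Ref.~\cite{PS}). The second structure is the Abelian vertex correction. At $\mu=m$ it is the factor $1+C_F\as/\pi$ in the spin--spin term $-\frac23D\as(2\cS-3)$ of $v$. Separating it and adding annihilation gives Eq.~(\ref{v}).

To make $H$ finite we include in it the dipole exchange of gluons with $k>\lambda$. Let $w'$ be the squared matrix element of $\tau^a$ into a pair representation with color factor $D'=D+\Delta$. From $[D,\tau^a]=if^{abc}T^b_tT^c_{\bar t}$ we have
\begin{equation}
\sum w'=w,\qquad \sum w'\Delta=-\tfrac12C_AD,\qquad \sum w'\Delta^2=X.\label{sum}
\end{equation}
The cross section does not depend on $\lambda$, and we choose $\lambda=me^{5/6}/2$. In $d=3-2\epsilon$ dimensions, and on shell, the added term is then \cite{US,KPSS}
\begin{equation}
\frac{\as}{3\pi\epsilon}\sum w'\Big[r^2W^3+\frac{2\{p^2,W\}+2\nabla^2(V+W)}{m^2}+\frac{(d^2-7d+16)W^2-4(d-2)VW}{m}\Big],\label{ct}
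\end{equation}
with $W=V\Delta/D$. The transform of $V^2$ is $(2\pi^2D^2\as^2/q)[1+\epsilon(l+2\ln2)]$. Adding Eq.~(\ref{ct}) to the singlet potential of Ref.~\cite{KPSS} gives
\begin{align}
mr^2V_{1/m}={}&\frac{\as^2(q)}{4}D(2C_A+D)+\frac{\as^3}{\pi}\Big\{\frac D2\Big[\frac{89}{36}C_A^2+\frac{17}{18}C_AD-\frac{49}{72}C_An_f\nonumber\\
&-\frac19Dn_f+\frac23C_A(C_A-2D)\,l\Big]+Yy\Big\}\label{V1m}
\end{align}
with $Y=0$, where $q=e^{-\gamma_E}/r$.

The form (\ref{V1m}) holds for any color state. A separate factor $C_F$ would need the Abelian self-interaction of one quark, which is scaleless below order $1/m^2$. Apart from polynomials in $D$, $C_A$ and $n_f$, the only color factor at order $\as^3$ is then $X$, as for the static potential \cite{static}. We must calculate its coefficient $y$.

Each quark contributes the energy $\sum_{n\ne0}|\langle n|g_sT^a\mathbf E^a|0\rangle|^2/[2m(E_n-E_0)^2]$, where $n$ labels states with static sources \cite{BPSV}. This differs from the on-shell potential by uses of the Coulomb equation of motion. They multiply lower-order color factors by $D$ and so leave $y$ unchanged. There is no $D^3$ term, since the $r$-dependent part of the sum vanishes in QED. After the generators on each line are symmetrized, $X$ is the only color factor that is quadratic in both charges and has no closed color loop. It can therefore be computed from linear fluctuations about the field of classical charges. The force already carries one factor $T_t$, so the top quark is a probe in the Coulomb field of the antiquark.

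In the gauge $\delta A_0=0$ a fluctuation does not rotate either charge. A mode of frequency $k$ obeys
\begin{equation}
\nabla\times\nabla\times\mathbf A=(k-U)^2\mathbf A,\qquad U=\as\,T_{\rm adj}\cdot T_{\bar t}/r .
\end{equation}
Its electric field is $i(k-U)\mathbf A$. The excitation energy, including the change in the Coulomb energy of the probe, is $k-U$. These factors cancel, and each quark contributes $g_s^2T^aT^b\langle\mathbf A^a\cdot\mathbf A^b\rangle/2m$.

We go to imaginary frequency $\omega$ and expand to second order in $U$. With $u=1/r$,
\begin{equation}
\frac{y}{r^2}=\int_0^\infty d\omega\,F,\qquad F=4\pi\,{\rm tr}\,\big[Gu^2G-4\omega^2GuGuG\big](\mathbf r,\mathbf r),\qquad G_{ij}=\frac{\delta_{ij}+k_ik_j/\omega^2}{\mathbf k^2+\omega^2}.
\end{equation}
The ends of this integral are treated below. Let $\mathbf k_{1,2}$ be the outer gluon momenta and $\mathbf k_3$ the inner one. Write $z=\omega^2$, $K_i=\mathbf k_i^2+z$, $Q_i=(\mathbf k_i-\mathbf k_3)^2$ and $Q=(\mathbf k_1-\mathbf k_2)^2$. We express the traces in these variables and drop scaleless terms. Symmetric integration replaces a numerator $K_3$ by $-Q/2$, and a numerator $K_1$ by $(Q-Q_2)/2$. Using the symmetry $1\leftrightarrow2$, the integrand becomes $1/(Q_1Q_2)$ times
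\begin{align}
&\frac{1}{K_1K_2K_3}\Big[-8z-2(Q+Q_1+Q_2)-\frac{Q^2+Q_1^2+Q_2^2-QQ_1-QQ_2-Q_1Q_2}{z}+\frac{QQ_1Q_2}{2z^2}\Big]\nonumber\\
&+\frac{1}{K_1K_2}\Big[2-\frac{Q}{2z}\Big]+\frac{1}{K_2K_3}\Big[\frac{Q-3Q_2}{z}-\frac{Q_2(Q+Q_2)}{2z^2}\Big].
\end{align}

At fixed $\omega$ and $r\neq0$ every term is finite in $d=3$. In position space $Q=-\nabla^2$. Let $*$ denote convolution with measure $d^3r/4\pi$, and define $\phi=e^{-\omega r}/r$, $A=\phi^2*u^2$ and
\begin{equation}
\psi=\phi*(u\phi)=\frac{e^{-\omega r}(\ln2\omega r+\gamma_E)+e^{\omega r}E_1(2\omega r)}{2\omega r},
\end{equation}
where $E_1$ is the exponential integral. We also need $\phi*(\phi\nabla u)=-\hat{\mathbf r}\phi/2$. Both formulas are verified by applying $\omega^2-\nabla^2$. The tadpole is $\phi(0)=-\omega$. If $I$ is the scalar integral with all five denominators, then
\begin{align}
F={}&-\Big(8\omega^2+2Q+\frac{Q^2}{\omega^2}\Big)I+\Big(2-\frac{Q}{2\omega^2}\Big)A-4\phi\psi+R,\\
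R={}&-\frac{3\phi^2}{\omega}-\frac{Q\phi^2}{2\omega^3}+\frac{Q[u\,(u*\phi^2)]-3u\phi^2}{\omega^2}-\frac{Q(u\phi^2)+uQ\phi^2}{2\omega^4}.
\end{align}
At $r=1$, $R=e^{-2\omega}(-\omega^{-1}+4\omega^{-2}+8\omega^{-3}+4\omega^{-4})-\omega^{-3}$.

We now take moments $[f]_\nu=\int_0^\infty d\omega\,\omega^\nu f$, continued analytically in $\nu$. The triangle rule \cite{CT} in the loop of $K_1,K_2,K_3$ gives $\nu[I]_\nu=-[\partial_\omega A/2\omega+r\phi\psi/\omega]_\nu$. Let $B_\nu=\Gamma(1+\nu)/2^{1+\nu}$ and $t=\frac\pi2\cot\frac{\pi\nu}{2}$, and let $H_\nu$ be the harmonic number. At $r=1$,
\begin{equation}
[\phi\psi]_\nu=\frac{B_\nu H_\nu}{\nu},\qquad [A]_\nu=-\frac{tB_\nu}{1+\nu},\qquad [I]_\nu=-\frac{B_{\nu-2}\,(t+H_{\nu-1})}{2\nu}.
\end{equation}
The last two scale as $r^{-\nu-2}$ and $r^{-\nu}$, and $Qr^{-n}=-n(n-1)r^{-n-2}$. Hence
\begin{align}
\frac{[F]_\nu}{B_\nu}={}&\frac{4(t+H_{\nu+1})}{\nu+2}-\frac{4(t+H_{\nu-1}+H_\nu)+2}{\nu}+\frac{8(t+H_{\nu-3})}{\nu-2}-\frac{4\nu t}{\nu^2-1}+\frac{16(\nu+1)}{\nu(\nu-1)(\nu-3)}\nonumber\\
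={}&\frac{16}{3\nu}+\frac{103}{9}-\pi^2+O(\nu).\label{mel}
\end{align}

The moments of the spectral density in the real frequency $k$ are $\cos(\pi\nu/2)[F]_\nu$. The pole at $\nu=0$ therefore corresponds to a density $8/(3k)$ at small $k$. Removing $k<\lambda$ leaves $-\frac83\ln(2\lambda re^{\gamma_E})+\frac{103}{18}-\frac{\pi^2}{2}$.

One more term comes from large $k$, where the limit $d\to3$ is not uniform. There $U$ can be treated as constant and the density is the shifted free one, $2(k-U)^{1-2\epsilon}$. Its $U^2$ coefficient, $-2\epsilon k^{-1-2\epsilon}$, integrates to $-1$. Inserting our value of $\lambda$, we find
\begin{equation}
y=\frac{5-\pi^2}{2}-\frac43\,l .\label{y}
\end{equation}
Equations (\ref{V1m}) and (\ref{y}) give the two-loop $1/m$ potential of the octet.

\subsection{Logarithms from the potential}

We eliminate $p^4$ and $\{p^2,V_p\}$ with the equation of motion. This changes the production vertex only by local terms, which carry no $\ln\beta$. The problem becomes $(p^2+\kappa^2+{\cal U})g=\delta^3(\mathbf r)$, with $-\kappa^2=m^2\beta^2/(1-\beta^2)$ and
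\begin{equation}
{\cal U}=(m+E/2)V+EV_p+c/r^2+mV_\delta,\qquad c/r^2=mV_{1/m}-V^2/4-VV_p .
\end{equation}
This is the function $c$ of Eq.~(\ref{c}). The $S$-wave cross section is the Born one times ${\rm Im}\,g(0)/{\rm Im}\,g_0$, where $g_0=-\kappa/4\pi$. Even powers of $\beta$ in this ratio come from the terms of $g(0)$ with odd powers of $\kappa$.

One insertion of $r^{x-1}$, and ordered insertions of $r^{x-1}$ and $r^{x'-1}$, change $4\pi g(0)$ by
\begin{equation}
-\frac{\Gamma(x)}{(2\kappa)^{x}}\qquad\text{and}\qquad\frac{\Gamma(1+x+x')-\Gamma(1+x)\Gamma(1+x')}{xx'\,(2\kappa)^{1+x+x'}}.
\end{equation}
These follow from the radial propagator $\sinh(\kappa r_<)e^{-\kappa r_>}/\kappa$. To generate the logarithms in the potentials, we give $c$ and $v$ a factor $q^{-\eta}$ and $\alpha_V$ a factor $q^{-\eta'}$. The transform of $q^{-\eta}$ is $\Gamma(2-\eta)\sin(\pi\eta/2)\,r^{\eta-3}/2\pi^2$. Up to relative corrections of second order in the exponents,
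\begin{equation}
\frac{\delta g(0)}{g_0}=-2c\,\frac{1+\eta}{\eta}(2\kappa)^{-\eta}+\frac{D\alpha_Vv}{2}\,\frac{1-\eta/2}{\eta+\eta'}(2\kappa)^{-\eta-\eta'}.
\end{equation}
The derivative with respect to $\ln\kappa$ is finite, so it does not depend on how the vertex is regularized. It is the left side of Eq.~(\ref{PV}). Continuing to $\kappa=-im\beta$ changes the real part of a quadratic polynomial in $\ln\kappa$ only by a constant. The absorptive part of the annihilation potential multiplies ${\rm Im}\,g(0)$ and gives no logarithm at this order.

The $1/r$ terms of ${\cal U}$ give the Sommerfeld factor $x/(e^x-1)$, with $x=\pi D(\alpha_V+\beta^2\alpha_p)/\beta$. For $P$ waves it is multiplied by $1+x^2/4\pi^2$. The Born cross sections are $\sigma_0\beta(1-\frac43\beta^2)$ for the $S$ wave and $\sigma_0\varpi\beta^3$ for the $P$ waves. The $gg$ amplitude is the Abelian one times
\begin{equation}
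\tfrac12\big(\{T^a,T^b\}+\beta\cos\theta\,[T^a,T^b]\big).\label{born}
\end{equation}
The ${}^3P_{0,2}$ states give $\varpi=7/3$ \cite{PS}. The commutator adds $3/5$ for the octet. It was counted as an $S$ wave in Ref.~\cite{PS}, but its factor $\cos\theta$ makes it a ${}^1P_1$ state. The terms of order $\as^2\beta^0$ are thus
\begin{equation}
D^2\Big[\frac{\pi^2}{12}\Big(2\alpha_V\alpha_p-\frac43\alpha_V^2\Big)+\varpi\,\frac{\pi^2+3}{12}\alpha_V^2\Big].
\end{equation}
They are ultraviolet finite, so the couplings are evaluated at $q\sim m\beta$. Differentiating with respect to $L$ gives $\as^3P_C/\pi$.

\subsection{Dipole radiation}

In this subsection $m=1$, and we absorb a factor $\as$ into $D$, $D'$ and $\Delta$. Define
\begin{gather}
h=p^2+\kappa^2+D/r,\qquad h'=h+\Delta/r,\qquad g=h^{-1}\delta^3,\nonumber\\
\boldsymbol\chi=-\nabla\delta^3,\qquad \hat{\mathbf r}g_P=h'^{-1}\boldsymbol\chi,\qquad \mathbf f=h'\mathbf rg=(-2\nabla+\Delta\hat{\mathbf r})g .
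\end{gather}
We keep the parts odd in $\kappa$, through second order in the Coulomb couplings. For $g$ and $g_P$ these are the regular solutions, normalized by the Sommerfeld factors:
\begin{align}
g&\to g_0\Big(1-\frac{\zeta_2D^2}{2\kappa^2}\Big)\Big[1+\frac{Dr}{2}+\frac{2\kappa^2+D^2}{12}r^2+\dots\Big],\\
g_P&\to\tfrac13g_0N_P\,r+\dots,\qquad N_P=-\kappa^2+\tfrac14(1+2\zeta_2)D'^2 .
\end{align}
A gluon of energy $k$ shifts $\kappa^2$ to $K^2=\kappa^2+k$. The Whittaker representation
\begin{equation}
g_P(r;K)=\frac{r}{8\pi}\int_K^\infty dx\,(x^2-K^2)\Big(\frac{x-K}{x+K}\Big)^{D'/2K}e^{-xr}
\end{equation}
gives $\int d^3r\,g_P=2/K-(2\ln2-\frac12)D'/K^2$ and $\int d^3r\,rg_P=3/K^2$, up to $O(K^{-3})$. Expanding $\mathbf f$ at small $r$, we find that the $1/k$ term of $\langle\boldsymbol\chi|(k+h')^{-1}|\mathbf f\rangle$ at large $k$ has the coefficient $g_0N_S$, where
\begin{equation}
N_S=-2\kappa^2+(\zeta_2-1)D^2+\tfrac32D\Delta-(2\ln2-\tfrac12)(\Delta^2-D^2).
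\end{equation}

We first take two dipole vertices, treated for the singlet in Ref.~\cite{BKP}. Second-order perturbation theory gives
\begin{equation}
\delta g(0)=\frac{2\as}{3\pi}\sum w'\int_0^\lambda dk\,k^3\langle\mathbf rg|(k+h')^{-1}|\mathbf rg\rangle .
\end{equation}
Powers of $\lambda$ cancel against $k>\lambda$. By a Mellin transform in $k$, the logarithms $\ell=\ln(\lambda/\kappa^2)$ are
\begin{equation}
\frac{\delta g(0)}{g_0}=-\frac{2\as}{3\pi}\sum w'\Big(\frac{M_{-1}}{2}\ell^2+M_0\ell\Big),\qquad M=\frac{\langle\mathbf f|h'^{1-\eta}|\mathbf f\rangle}{g_0\kappa^{-2\eta}}=\frac{M_{-1}}{\eta}+M_0+\dots\label{M}
\end{equation}

Let $J(p)$ be the overlap of $h'\mathbf f$ with the $P$-wave eigenfunction of $h'$ of momentum $\kappa p$, divided by the overlap of $2\boldsymbol\chi$. In the spectral sum for $M$ we write $J^2=2J-1+(J-1)^2$. The first two terms are the matrix elements just found, so
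\begin{equation}
M=4N_S-4N_P-\frac{8\kappa^2}{\pi}\int_0^\infty dp\,\frac{p^4(J-1)^2}{(1+p^2)^{1+\eta}}+O(\eta).\label{M2}
\end{equation}
Now $J$ is needed only to first order. To that order $h'\mathbf f-2\boldsymbol\chi=2\hat{\mathbf r}[(\Delta-D)g/r^2-\Delta\,\partial_rg/r]$ with $g=e^{-\kappa r}/4\pi r$. Its Fourier transform gives, with $p=\tan x$,
\begin{equation}
\kappa p^2(J-1)=\Delta\,x\tan x-\frac D2\Big(\frac{x}{\sin x\cos x}-1\Big).
\end{equation}
With the measure $\cos^{2\eta}x\,dx$ on $[0,\pi/2]$, integration by parts gives
\begin{equation}
\int x\tan x=\frac\pi4\Big(\frac1\eta-2\ln2\Big)\equiv T,\qquad\int x^2\sec^2x=-2T-\pi,\qquad\int x^2\csc^2x=2\int x\cot x,
\end{equation}
up to $O(\eta)$. The last term of Eq.~(\ref{M2}), including its sign, is then
$(8T/\pi)(2\Delta-D)(\Delta-D)+(8+2\zeta_2)\Delta^2-8D\Delta+D^2$. Therefore
\begin{align}
M_{-1}&=2D^2-6D\Delta+4\Delta^2,\nonumber\\
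M_0&=-4\kappa^2+(2\zeta_2-6+4\ln2)D^2-(4\zeta_2+4-12\ln2)D\Delta+(9-16\ln2)\Delta^2 .
\end{align}
The term $-4\kappa^2$ is an NLO power correction. The rest, with Eqs.~(\ref{sum}) and (\ref{M}), gives $P_E$.

We turn to the interference. The source of the pair is $|\Phi\rangle=({\cal M}_S+{\cal M}_Pp_z)\delta^3$, with $z$ along parton 1. In Coulomb gauge the incoming partons supply a gluon at the moment of production, with amplitude $g_s\sum_iT_i^a\,\mathbf n_i\cdot\boldsymbol\varepsilon/(k-\mathbf n_i\cdot\mathbf k)$. The dipole vertex is $ig_sk\,\tau^a\boldsymbol\varepsilon\cdot\mathbf r$, with the phase fixed by its eikonal limit. The polarization sum and angular average turn $\boldsymbol\varepsilon\,(\mathbf n\cdot\boldsymbol\varepsilon)/(1-\mathbf n\cdot\hat{\mathbf k})$ into $\mathbf n$. This gives
\begin{equation}
|{\cal M}_S|^2\delta g(0)=\frac{\as}{\pi}\int_0^\lambda dk\,k\,\langle\Phi|(T_1-T_2)^a\frac{1}{k+h}\,iz\tau^a\frac1h|\Phi\rangle+\text{h.c.}
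\end{equation}
Here $h$ is a color operator, equal to $h'$ with $D'=D_8$ on the $P$ wave.

A $P$ wave on the left gives $\frac13\langle\boldsymbol\chi|(k+h')^{-1}|\mathbf rg\rangle$, and a $P$ wave on the right gives $-\frac13\langle\delta^3|(k+h)^{-1}|rg_P\rangle$. We use $(k+h)^{-1}=[1-(k+h)^{-1}h]/k$, and note that $h(rg_P)\to-2g_0N_P$ at the origin. The coefficients of $1/k^2$ are then $-g_0N_S/3$ and $-2g_0N_P/3$. Hence
\begin{equation}
\frac{\delta g(0)}{g_0}=-\frac{\as}{3\pi}\,\xi\,\ell\,(N_S+2N_P),\qquad \xi=\frac{2{\cal M}_P^\dagger\,(T_1-T_2)\cdot\tau\,{\cal M}_S}{|{\cal M}_S|^2}.\label{int}
\end{equation}
There is no Born $P$ wave for $q\bar q$. For $gg$ the dipole vertex conserves spin, so only the commutator in Eq.~(\ref{born}) contributes. The operator $(T_1-T_2)\cdot\tau$ maps the singlet and octet parts of $\{T^a,T^b\}$ to $-2/N_c$ and $-(N_c^2-4)/2N_c$ times $[T^a,T^b]$. The squared norms of these three tensors are in the ratio $2:(N_c^2-4):N_c^2$. Thus $\xi=-2N_c$ for the singlet and $\xi=-N_c$ for the octet, and Eq.~(\ref{int}) gives $P_I$. We assign each term to the channel of its $S$ wave.

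\subsection{Soft-gluon corrections}

The Laplace-space soft function $\tilde s(\rho)$, in which $\rho$ contains $-\ln\mu^2$, obeys
\begin{equation}
\frac{d\ln\tilde s}{d\ln\mu}=-2C\gamma_{\rm cusp}\,\rho-2\gamma_W .
\end{equation}
Its constants are known through two loops \cite{BNX,CF} and are collected in Section 3.2 of Ref.~\cite{PS}. Acting on $\beta^{1+\nu}$, it gives the factor
\begin{equation}
\tilde s(\partial_\eta)\,(2\beta^2e^{-\gamma_E})^{2\eta}\frac{\Gamma(\frac{3+\nu}{2})}{\Gamma(\frac{3+\nu}{2}+2\eta)}\bigg|_{\eta=0}=1+\sum_na_s^nS_n(L)+O(\nu).\label{Sn}
\end{equation}
Its action on $\beta L$ follows by differentiating in $\nu$. At one loop this gives $\beta L[S_1-8C(\pi^2-8)]$, up to a term without logarithms.

By Eq.~(8) of Ref.~\cite{LS}, the anomalous dimension through three loops is
\begin{equation}
\gamma_W=\frac{C}{C_F}\gamma^{\rm DY}_W+\frac{C_R}{C_F}\gamma^Q+2a_s^3\,{\cal T}_{12II}\,{\cal F}_{h2}(1).
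\end{equation}
The Drell--Yan term is given in Ref.~\cite{BNX} and the heavy-quark term in Ref.~\cite{BLS}. The color factor is ${\cal T}_{12II}=\frac12f^{ade}f^{bce}T_1^aT_2^b\{T_I^c,T_I^d\}$, where $I$ is the pair. Color conservation reduces it to $-Y_{12}$, which is $-Y$ built from the incoming partons. For $q\bar q$, $Y_{12}=3/4$. For two gluons in a singlet or symmetric octet, $T_1-T_2$ only induces transitions with $\Delta=0$ or $C_A/2$. Equation~(\ref{sum}) then gives $Y_{12}=0$. Evaluating Eq.~(15) of Ref.~\cite{LS} at unit argument, we find
\begin{equation}
{\cal F}_{h2}(1)=128\zeta_2\zeta_3-176\zeta_5+72\zeta_4-256\,{\rm Li}_4(\tfrac12)+64\zeta_2\ln^22-\tfrac{32}{3}\ln^42=64.166 .
\end{equation}

It remains to treat the fourth class of power corrections. Let the squared mass of the pair be $(1-x)s$. At fixed $x$ the emission scales as $x^{-2\epsilon}$, so a logarithm of $x$ can only accompany an initial-state collinear pole (compare Ref.~\cite{KLS}). Both diagonal splitting functions equal $2C(1-x)/x+O(x)$. The kernel is therefore
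\begin{equation}
\frac{2C\as}{\pi}\,\frac{1-x}{x}\,\ln\frac{(1-x)s\,x^2}{m^2}-\frac{C_R\as}{\pi x},
\end{equation}
with the usual plus prescription. The omitted terms of order $x^0$ have no logarithm and give none on integration. The second Coulomb term of the cross section is $\sigma_0\pi^2\as^2D^2/12$ times $[(1-x)/(\beta^2-x)]^{1/2}$. The only $\beta L$ terms in the convolution come from
\begin{equation}
\int_0^{\beta^2}\frac{dx}{\sqrt{\beta^2-x}}\Big(-3\ln x+\beta^2\Big[\frac1x\Big]_+\Big)=-10\beta L+O(\beta).
\end{equation}
They give the term $-\frac{320}{3}\pi^4CD^2L$, which completes the derivation of Eq.~(\ref{main}).

\subsection{Checks}

The logarithm in Eq.~(\ref{y}) was obtained without the multipole expansion. Its dependence on $\lambda$ cancels that of the term $4W^2/m$ in the dipole self-energy, as it must. The term $-\pi^2/2$ can be tested at $\nu=-2$, where the same functions in Eq.~(\ref{mel}) give the contribution $2\pi^2k/3$ to the spectral density at small $k$. This equals the free density $2k$ times the second-order Sommerfeld coefficient $\pi^2/3$ of the gluon.

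The terms $P_V$ and $P_E$ can be tested on the singlet ground state. For insertions of $1/r^2$ and $\delta^3$, the correction to $|\psi(0)|^2$ follows from our $\delta g(0)/g_0$ by $\ln\kappa\to\ln\kappa-1$. The operators $E/r$ and $E$, which produce our $\zeta_2$ terms, give $-\frac53C_AC_F^2-\frac43C_F^3$ instead. The static potential adds $\frac14C_A^3+\frac34a_1\gamma$. Omitting running, fermion loops and annihilation, we obtain for the coefficient of $(\as^3/\pi)\ln(C_F\as)$
\begin{align}
&\frac{C_A^3}{4}+\Big(\frac{59}{36}-4\ln2\Big)C_A^2C_F+\Big(\frac{143}{36}-4\ln2-\frac{19\cS}{108}\Big)C_AC_F^2\nonumber\\
&+\Big(8\ln2-\frac{35}{18}-\frac\cS3\Big)C_F^3-a_1C_F\Big[\frac34C_A+\Big(\frac94-\frac23\cS\Big)C_F\Big].
\end{align}
This agrees with Ref.~\cite{KPSS2}, and it tests the $D^2$, $D\Delta$ and $\Delta^2$ terms of $M_0$ separately.

Finally, the antisymmetric octet adds $0.2\,(n_f-8.041)^2+2.82$ to the NNLO constant of the $gg$ octet \cite{BCF,PS}. The first term has the form of a squared one-loop amplitude. For the second, the Sommerfeld factor predicts $2.82$ for a $P$ wave and $2.16$ for an $S$ wave. This supports the ${}^1P_1$ assignment.

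\section{Numerical results}

We now evaluate Eq.~(\ref{main}) for $n_f=5$, with $\gamma_{\rm cusp}=4a_s+27.6327a_s^2+179.406a_s^3$. We take $h_1$ and the NNLO constants $\sigma_0^{(2)}(0)$ of Ref.~\cite{BCF} from Eqs.~(3.3)--(3.10) of Ref.~\cite{PS}. The inputs and intermediate results are as follows.
\begin{center}\small
\begin{tabular}{l|ccc}
&$q\bar q$&$gg$, singlet&$gg$, octet\\\hline
$\ln\tilde s(0)$, order $a_s$&16.3865&9.8696&21.8696\\
$\ln\tilde s(0)$, order $a_s^2$&350.870&$-18.827$&340.411\\
$\gamma_W$, order $a_s$&$-6$&0&$-6$\\
$\gamma_W$, order $a_s^2$&27.488&171.474&122.751\\
$\gamma_W$, order $a_s^3$&294.03&1482.79&1214.06\\
$h_1$&9.0019&26.4404&31.9537\\
$\sigma_0^{(2)}(0)$&782.205&123.508&451.252\\
$h_2$&690.25&440.06&571.15\\\hline
$L^2$ term of $S_3+h_1S_2+h_2S_1$&$-30411$&$-130213$&$-296608$\\
$L$ term of $S_3+h_1S_2+h_2S_1$&2152&$-32864$&49280\\
$P_V$&$-1.8950-1.0910L$&$-66.912+85.679L$&$-1.8231-1.3210L$\\
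$P_C$&$-0.2995$&$-53.278$&$-0.9695$\\
$P_E$&$-0.5850-4.7531L$&$5.998-87.309L$&$-0.5850-4.7531L$\\
$P_I$&0&8.850&$-0.2042$
\end{tabular}
\end{center}
Up to constants, the N$^3$LO coefficients are
\begin{align}
\sigma^{(3)}_{0,\,q\bar q}&=12945.4L^6-37369.1L^5+27721.4L^4+41277.9L^3-33553L^2-329L,\\
\sigma^{(3)}_{0,\,gg1}&=147456L^6-59065.6L^5-286099L^4+349463L^3-139827L^2-118017L,\\
\sigma^{(3)}_{0,\,gg8}&=147456L^6-169658L^5-140834L^4+524210L^3-299676L^2+45150L .
\end{align}
The last two coefficients in each line are the new ones. The two $gg$ lines enter the total with weights $2/7$ and $5/7$. Multiplying a line by $m^2\sigma_0\beta/[\as^2(16\pi^2)^3]$ gives its contribution to the scaling function $f^{(3,0)}_{ij}$ in the normalization of Ref.~\cite{KV}.

In both octet channels the color structure $Y$, which no singlet calculation can supply, contributes $-1263L^2-4048L$ through the potential and dipole terms together. The interference contributes $5590L$ to the $gg$ singlet and $-129L$ to the $gg$ octet. The three-parton correlation contributes $-6{\cal F}_{h2}(1)L=-385L$ to the $q\bar q$ channel. The single logarithm in that channel is small because these and the other terms nearly cancel, so each of them is needed to fix it.

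These coefficients belong to the total partonic cross section and do not depend on a choice between 1PI and PIM kinematics. They are the values against which the threshold limit of an N$^3$LO approximation in either kinematics can be tested. We have not convolved them with parton densities. A hadronic prediction would also depend on the N$^3$LO constant and on terms that vanish at threshold, which remain unknown.

\end{document}
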